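\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\gl}{gl.dim}
\DeclareMathOperator{\domdim}{dom.dim}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ee}{\varepsilon}
\newcommand{\hd}[1]{\par\vskip.6em\textbf{#1}\ }
\newcommand{\pf}{\par\vskip.5em\textsc{Proof}\ }
\newcommand{\eop}{\ \rule{5pt}{10pt}}

\begin{document}
\begin{center}
{\large Auslander correspondence via two idempotents}
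\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\textsc{Abstract.} We give a short self-contained proof of Iyama's Auslander correspondence of type $(d,m,n)$ for orders and cotilting modules. The main step replaces the $(m+1,n+1)$-condition by the existence of an idempotent with two simple properties. Neither Auslander-Reiten theory nor the cotilting theorem is needed. The method also gives Iyama's characterizations of Auslander algebras for $m>n$.\par}

\vskip.6em
We begin with Iyama's theorem [I3;0.2], whose case $n=1$ is Auslander's description [A1] of representation-finite algebras.

\hd{0.1 Theorem}{\it Let $n\ge1$. Consider the maximal $(n-1)$-orthogonal subcategories of the form $\add M$ in $\md\La$, where $\La$ runs over finite-dimensional algebras. Taken up to equivalence, they correspond bijectively, by $\add M\mapsto\End_\La(M)$, to the Morita classes of finite-dimensional algebras $\Ga$ with $\gl\Ga\le n+1\le\domdim\Ga$.}

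\vskip.5em
The full theorem [I3;4.2.2] is stated over a complete regular local ring $R$ of dimension $d$. There $\La$ is an $R$-order which is an isolated singularity, and $\md\La$ is replaced by ${}^\perp T$ for an $m$-cotilting module $T$. The resulting data $(\La,M,T)$ form an {\it Auslander triple}, or a {\it quasi-Auslander triple} if maximality is dropped (3.1).

\hd{0.2 Theorem}{\it Let $d\le m\le n$ and $n\ge1$. The assignment $(\La,M,T)\mapsto\Ga:=\End_\La(M)$ is a bijection from equivalence classes of quasi-Auslander triples of type $(d,m,n)$ to Morita classes of $R$-orders which are isolated singularities and satisfy the two-sided $(m+1,n+1)$-condition. The triple is an Auslander triple exactly when $\gl\Ga\le n+1$. In particular, the category $\add M$ determines the triple up to equivalence.}

\vskip.5em
Our purpose is to give an elementary proof of 0.2. The proof in [I3] draws on higher Auslander-Reiten theory [I2] for ${}^\perp T$, on the cotilting theorem, on Goto and Nishida's computation [GN] of minimal injective resolutions and of the flat dimensions of their terms, and on a theorem of Miyachi [Mi]. We use none of these, and assume only textbook homological algebra and Morita theory.

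For an idempotent $e$ of $\Ga$, let $\delta_e(Z)$ be the least $i$ such that $\Ext^i_\Ga(X,Z)\neq0$ for some $X$ killed by $e$. We show in 2.4.2 that, for an isolated singularity $\Ga$ and $d\le m\le n$,
\[(m+1,n+1)\mbox{-condition}\iff\delta_e(\Ga)>n\ \mbox{ and }\ \id(e\Ga)_\Ga\le m\ \mbox{ for some }e,\]
and that $e$ kills exactly the modules of grade greater than $n$. The two sides of $\Ga$ thus provide two essentially unique idempotents $e$ and $f$, and the triple is $(e\Ga e,\,e\Ga,\,e\Ga f)$. We then apply one comparison result 1.3 three times. For $\Ga$ it gives $\Ga=\End_\La(M)$ and the orthogonality of $M$, for $\Ga f$ it gives $M\in{}^\perp T$, and for $(n+1)$-st syzygies it bounds the global dimension.

Short proofs of the special case 0.1 were given by Iyama [I4;\S2.2] and McMahon [Mc]. Both first construct finite resolutions by $(\add M)$-approximations. We do not need that step, but for 0.1 alone the saving is modest. The real saving is for $d>0$ or $m>0$, which those proofs do not cover. Enomoto [E] treats $n=1$ through a classification of exact structures, and Ebrahimi and Nasr-Isfahani [EN] prove a version for exact categories using localization.

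Proposition 2.4.2 appears to be new. The other tools are known in some form; we prove them and name their sources as they occur. In particular, the pair $(e,f)$ already underlies the extension pairs of [I3]. The proofs of 0.1 and 0.2 are complete at the end of \S3. In \S4 we derive the remaining main results [I3;4.2.3, 4.2.4, 4.4.1], where $m>n$ is allowed. One of them, [I3;4.4.1(1)], needs an extra finiteness hypothesis when $n+1<d$ (see 4.3).

\hd{1 Preliminaries on idempotents}

\hd{1.1} We fix a complete regular local ring $(R,\mm)$ of dimension $d$ and integers $m\ge d$, $n\ge1$. An {\it algebra} is a non-zero module-finite $R$-algebra, so it is noetherian and semiperfect. Modules are left modules unless stated otherwise, and $\md\Ga$ consists of the finitely generated ones. Endomorphisms of left modules act on the right. Equivalences are $R$-linear, although the proofs of 0.1 and 0.2 work equally for additive ones.

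We write $X\perp_lY$ if $\Ext^i(X,Y)=0$ for $0<i\le l$, and $X\perp Y$ if this holds for all $i>0$. The finitely generated $X$ with $X\perp Y$ form the category ${}^\perp Y$. The {\it grade} of $X\in\md\Ga$ is $\inf\{i\mid\Ext^i_\Ga(X,\Ga)\ne0\}$.

\hd{1.2 Definition} For an idempotent $e$ of an algebra $\Ga$ and any $\Ga$-module $Z$, put
\[\delta_e(Z):=\inf\{i\ge0\mid\Ext^i_\Ga(X,Z)\ne0\mbox{ for some }X\in\md\Ga\mbox{ with }eX=0\}.\]
We use the same notation for right modules. Two properties will be needed.

(1) {\it If $0\to Z\to Z^0\to\cdots\to Z^n$ is exact and $\delta_e(Z^j)>n$ for all $j$, then $\delta_e(Z)>n$.} Indeed, for $i\le n$ and $eX=0$, dimension shifting embeds $\Ext^i_\Ga(X,Z)$ in $\Hom_\Ga(X,Z^i)=0$.

(2) {\it If $\delta_e(Z)>n$, then the terms $I^0,\dots,I^n$ of the minimal injective resolution of $Z$ have no non-zero submodule killed by $e$.} Otherwise let $I^j$ be the first term which has one, say $X$. By minimality we may take $X$ cyclic and inside the kernel of $I^j\to I^{j+1}$. Since $X$ has no non-zero map to an earlier term, the inclusion is a non-zero element of $\Ext^j_\Ga(X,Z)$.

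\hd{1.3} Put $\La:=e\Ga e$ and $M:=e\Ga$. The exact functor $Z\mapsto eZ$ has the right adjoint $F:=\Hom_\La(M,-)$, and $eFN=N$ for every $\La$-module $N$. The next result is the classical argument of Morita, Tachikawa and M\"uller [Mu], in the spirit of [APT]. For $Z=\Ga$ see also [B] and [I3;3.5.1].

\hd{Proposition}{\it We have $\delta_e(Z)>n$ if and only if the unit $Z\to F(eZ)$ is bijective and $M\perp_{n-1}eZ$.}

\pf By adjunction, $F$ preserves injectives and $\Hom_\Ga(X,FN)=0$ whenever $eX=0$. So $\delta_e(FJ)=\infty$ for every injective $\La$-module $J$. For the `if' part, apply $F$ to an injective resolution of $eZ$ and use 1.2(1).

Conversely, let $I$ be one of $I^0,\dots,I^n$ in 1.2(2). The kernel and cokernel of the unit $I\to F(eI)$ are killed by $e$. Hence the unit is injective and splits. Its cokernel is then a submodule of $F(eI)$ killed by $e$, so it is zero. Moreover $eI$ is injective, because $\Hom_\La(-,eI)\simeq\Hom_\Ga(F(-),I)$ takes injections to surjections. Thus $eI^0\to\cdots\to eI^n$ begins an injective resolution of $eZ$, and $F$ takes it back to $I^0\to\cdots\to I^n$. Taking cohomology in degrees less than $n$ gives the assertion.\eop

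\hd{1.3.1} In particular, $\delta_e(\Ga)>n$ means that $\Ga=\End_\La(M)$ and $M\perp_{n-1}M$. In this case $e(-)$ and $F$ are inverse equivalences between $\add{}_\Ga\Ga$ and $\add{}_\La M$. Applying $\Hom_\La(-,M)$ to a projective resolution of ${}_\La M$, we also get an exact sequence of right $\Ga$-modules
\begin{equation}\tag{$*$}
0\to\Ga\to M^0\to\cdots\to M^n,\qquad M^j\in\add(e\Ga)_\Ga.
\end{equation}

\hd{2 Orders, cotilting modules and the $(m+1,n+1)$-condition}

\hd{2.1} A module is {\it CM} if it is finitely generated and free over $R$. The functor $D:=\Hom_R(-,R)$ is a duality between left and right CM modules. An algebra $\La$ is an {\it order} if it is CM, and an {\it isolated singularity} if $\gl\La_\pp=\hgt\pp$ for all primes $\pp\ne\mm$ of $R$.

Let $A$ be module-finite over a noetherian local ring, and let $0\ne X\in\md A$ have finite projective dimension $p$. If an element $x$ of the maximal ideal acts injectively on $X$, then
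\begin{equation}\tag{$\dagger$}
\pd_A(X/xX)>\pd_AX.
\end{equation}
Indeed, $\Ext^p_A(X,A)/x\Ext^p_A(X,A)$ is non-zero by Nakayama's lemma, and it embeds in $\Ext^{p+1}_A(X/xX,A)$.

\hd{Lemma}{\it In 1.3, assume that $M$ is CM and $\Ga=\End_\La(M)$. Then $\La$ is an isolated singularity if and only if $\Ga$ is one and $\Ga/\Ga e\Ga$ has finite length.}

\pf Finite length means that $\Ga_\pp e$ is a progenerator for all $\pp\ne\mm$, and then $\La_\pp$ and $\Ga_\pp$ are Morita equivalent. So it suffices to prove that $\Ga_\pp e$ is a progenerator when $\gl\La_\pp=\hgt\pp$. Applying $(\dagger)$ along a regular system of parameters of $R_\pp$ gives $\pd M_\pp+\hgt\pp\le\gl\La_\pp$. Hence $M_\pp\in\add\La_\pp$, and applying $\Hom_{\La_\pp}(M_\pp,-)$ gives $\Ga_\pp\in\add\Ga_\pp e$.\eop

\hd{2.2} The following form of local duality (cf.\ [GN], [I3;3.4.1]) explains the number $m-d$.

\hd{Lemma}{\it Let $e$ be an idempotent of an algebra $\Ga$, and $N$ a CM $\Ga$-module. The following are equivalent.

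(1) $\id{}_\Ga N\le m$ and $\delta_e(N)=\infty$.

(2) There is an exact sequence $0\to P_{m-d}\to\cdots\to P_0\to DN\to0$ with $P_i\in\add(e\Ga)_\Ga$.}

\pf Let $P_\bullet$ be a projective resolution of $DN$, and let $E^\bullet=(E^0\to\cdots\to E^d)$ be the minimal injective resolution of $R$. As $DN$ is free over $R$, the total complex $\Hom_R(P_\bullet,E^\bullet)$ is an injective resolution of the $\Ga$-module $DDN=N$. Hence
\[\Ext^i_\Ga(X,N)=H^i\Hom_R(P_\bullet\otimes_\Ga X,E^\bullet),\]
which gives (2)$\Rightarrow$(1). Now take $P_\bullet$ minimal and $S$ simple. Then $P_\bullet\otimes_\Ga S$ has zero differential and terms of finite length, so $\Ext^{i+d}_\Ga(S,N)=\Hom_R(P_i\otimes_\Ga S,E^d)$. Since $E^d$ is a cogenerator, (1) forces $P_i\otimes_\Ga S=0$ whenever $i>m-d$ or $eS=0$. This is (2).\eop

\hd{2.3} A CM module $T$ over an order $\La$ is {\it $m$-cotilting} if $T\perp T$ and there are exact sequences
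\begin{equation}\tag{C}
0\to T\to J^0\to\cdots\to J^{m-d}\to0,\qquad 0\to T_{m-d}\to\cdots\to T_0\to D\La\to0
\end{equation}
with $J^i\in\add D\La$ and $T_i\in\add T$. Since $\La$ is free over $R$, we have $\Ext^i_\La(-,D\La)=\Ext^i_R(-,R)$. Therefore ${}^\perp D\La$ consists of the CM modules, and $\id{}_\La T\le m$. We need only one fact from cotilting theory ([AR], [I3;3.2.2]).

\hd{Lemma}{\it Every $N\in{}^\perp T$ is CM, and there is an exact sequence $0\to N\to T^0\to T^1\to\cdots$ with all $T^j$ in $\add T$ and all images in ${}^\perp T$.}

\pf The second sequence in (C) shows that $N\perp D\La$ and that every map $N\to D\La$ lifts to $T_0$. So $N$ is CM. Dualizing a surjection $\La^l\to DN$ embeds $N$ in $(D\La)^l$, and hence in $T_0^l$. Consequently the map $N\to T^{\oplus s}$ given by $R$-generators of $\Hom_\La(N,T)$ is injective. Its cokernel lies in ${}^\perp T$ by the long exact sequence, and we iterate.\eop

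\hd{2.4} Let $I$ be the direct sum of the terms $I^0,\dots,I^n$ of the minimal injective resolution of ${}_\Ga\Ga$. The {\it $(m+1,n+1)$-condition} [I1] is $\fd{}_\Ga I\le m$. The {\it two-sided} condition asks this of both $\Ga$ and $\Ga^{op}$.

For $Y\in\md\Ga^{op}$ put $\ee^jY:=\Ext^j_{\Ga^{op}}(Y,\Ga)\in\md\Ga$. Computing with a projective resolution of $Y$ gives $\Tor_j^\Ga(Y,I)=\Hom_\Ga(\ee^jY,I)$ and $\Ext^j_{\Ga^{op}}(Y,e\Ga)=e(\ee^jY)$. Hence
\begin{align}
\fd{}_\Ga I\le m&\iff\Hom_\Ga(\ee^{m+1}Y,I)=0\mbox{ for all }Y,\tag{F}\\
\id(e\Ga)_\Ga\le m&\iff e(\ee^{m+1}Y)=0\mbox{ for all }Y.\tag{I}
\end{align}
The reformulation (F) is well known (see [H;\S2]). Our plan is to choose $e$ so that the two right-hand sides agree. Part (1) of the next lemma goes back to [AB].

\hd{2.4.1 Lemma}{\it (1) If $X\in\md\Ga$ and $\grade X\ge j\ge1$, then $X\simeq\ee^jY$ for some $Y$.

(2) If $\Ga$ is an isolated singularity and $j\ge d$, then every $\ee^jY$ has finite length.}

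\pf (1) Apply $(-)^*=\Hom_\Ga(-,\Ga)$ to a projective resolution $P_\bullet$ of $X$. Then $0\to P_0^*\to\cdots\to P_j^*$ is a projective resolution of a module $Y$, and $\ee^jY=\Cok(P_1\to P_0)=X$.

(2) For $\pp\ne\mm$ we have $\gl\Ga_\pp<d\le j$, so $(\ee^jY)_\pp=0$.\eop

\hd{2.4.2 Proposition}{\it Let $\Ga$ be an isolated singularity, and assume $m\le n$.

(1) $\Ga$ satisfies the $(m+1,n+1)$-condition if and only if it has an idempotent $e$ with $\delta_e(\Ga)>n$ and $\id(e\Ga)_\Ga\le m$.

(2) Such an $e$ kills $X\in\md\Ga$ if and only if $\grade X>n$. Moreover $\Ga/\Ga e\Ga$ has finite length.}

\pf (2) If $eX=0$, then $\grade X>n$ by the definition of $\delta_e$. If $\grade X>n$, then by 2.4.1 $X\simeq\ee^{n+1}Y$ has finite length, and $eX=\Ext^{n+1}_{\Ga^{op}}(Y,e\Ga)=0$ because $m\le n$.

(1) The `if' part follows from (I), 1.2(2) and (F). Conversely, assume $\fd{}_\Ga I\le m$. As $\Ga$ is semiperfect, there is an idempotent $e$ which kills exactly those simple modules that do not embed in $I$. By exactness,
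\[eX=0\iff\Hom_\Ga(X,I)=0\qquad\mbox{for $X$ of finite length.}\]
This applies to $X=\ee^{m+1}Y$ by 2.4.1(2), so (F) and (I) give $\id(e\Ga)_\Ga\le m$. It also shows that modules of finite length killed by $e$ have grade greater than $n$.

It remains to prove that every $X\in\md\Ga$ with $eX=0$ has finite length. If not, the noetherian property gives a counterexample $X$ all of whose proper quotients have finite length. Choose $x\in\mm$ with $xX\ne0$. Then $X/xX$ has finite length, so $xX$ does not, and therefore $x$ acts injectively on $X$. For $i<n$ we obtain an exact sequence
\[\Ext^i_\Ga(X,\Ga)\xrightarrow{\ x\ }\Ext^i_\Ga(X,\Ga)\to\Ext^{i+1}_\Ga(X/xX,\Ga)=0.\]
By Nakayama's lemma $\grade X\ge n\ge d$. Then $X$ has finite length by 2.4.1, a contradiction.\eop

\hd{3 Auslander triples and their endomorphism algebras}

\hd{3.1 Definition} Call $(\La,M,T)$ a {\it rigid triple} if $\La$ is an order, $T$ is an $m$-cotilting $\La$-module, $M\in{}^\perp T$, $M\perp_{n-1}M$ and $\La\oplus T\in\add M$. Call it {\it maximal} if $\add M$ is {\it maximal $(n-1)$-orthogonal} in ${}^\perp T$, that is,
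\[\add M=\{N\in{}^\perp T\mid M\perp_{n-1}N\}=\{N\in{}^\perp T\mid N\perp_{n-1}M\}.\]
These equalities already imply the three conditions on $M$. Functorial finiteness of $\add M$ is automatic, since Hom modules are finitely generated over $R$.

As in [I3;4.1], a {\it quasi-Auslander triple of type $(d,m,n)$} is a rigid triple in which $\La$ is an isolated singularity. It is an {\it Auslander triple} if it is maximal, and then $\End_\La(M)$ is an {\it Auslander algebra of type $(d,m,n)$}. An {\it equivalence} of triples is a Morita equivalence which matches the categories $\add M$ and the categories $\add T$.

For idempotents $e,f$ of an algebra $\Ga$, call $(\Ga,e,f)$ {\it admissible} if

(a) $\delta_e({}_\Ga\Ga)>n$;

(b) $\Ga f$ is CM, $\id{}_\Ga(\Ga f)\le m$ and $\delta_e(\Ga f)=\infty$;

(c) $e\Ga$ is CM, $\id(e\Ga)_\Ga\le m$ and $\delta_f(e\Ga)=\infty$.

\noindent Here an equivalence is a Morita equivalence which matches the categories $\add\Ga e$ and the categories $\add\Ga f$. Applying 1.2(1) to $(*)$, we see that (a) and (c) imply

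(a$'$) $\delta_f(\Ga_\Ga)>n$.

\noindent This observation takes the place of the cotilting theorem.

\hd{3.2 Proposition}(cf.\ [I3;3.4.3]) {\it The assignment $(\Ga,e,f)\mapsto(\La,M,T):=(e\Ga e,e\Ga,e\Ga f)$ is a bijection from equivalence classes of admissible triples to those of rigid triples, and $\Ga=\End_\La(M)$.}

\pf In a rigid triple we may replace $M$ by $\La\oplus T\oplus M$. The triple then has the form $(e\Ga e,e\Ga,e\Ga f)$, where $\Ga=\End_\La(M)$ and $e,f$ are the projections onto $\La$ and $T$. By 1.3.1, (a) holds. So let $(\Ga,e,f)$ be any triple satisfying (a). By 1.3.1 again, we have to show that (b) and (c) hold if and only if $\La$ is an order, $T$ is $m$-cotilting and $M\perp T$.

Since $\Ga f=FT$, 1.3 shows that $\delta_e(\Ga f)=\infty$ if and only if $M\perp T$. Thus either side implies that $M\perp T$ and, using 2.3, that $M$ is CM. Assume these two conditions. Then $\La$ and $T$ are CM and $T\perp T$. By 2.2 and the duality $D$, conditions (b) and (c) amount to the existence of exact sequences
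\[0\to FT\to I^0\to\cdots\to I^{m-d}\to0,\qquad0\to P_{m-d}\to\cdots\to P_0\to DM\to0\]
with $I^i\in\add{}_\Ga DM$ and $P_i\in\add FT$. (The first one splits over $R$, so it forces $FT$ to be CM.) Now $DM=F(D\La)$, so multiplication by $e$ turns these sequences into (C). Conversely $F$ turns (C) into such sequences, because $M\perp T\oplus D\La$.

Finally, $\md\La$ is the category of finitely presented functors on $\add\La$, with $N$ corresponding to $\Hom_\La(-,N)$. Hence the class of $(\La,M,T)$ carries the same information as the category $\add M$ with its subcategories $\add\La$ and $\add T$. The functor $F$ identifies these with $\add\Ga$, $\add\Ga e$ and $\add\Ga f$.\eop

\hd{3.3} We keep the notation of 3.2. That orthogonality to $M$ is related to syzygies over $\Ga$ was noted in [I3;2.6.2].

\hd{Proposition}{\it A rigid triple is maximal if and only if $\pd{}_\Ga X\le n+1$ for every $X\in\md\Ga$ such that $\Ext^i_\La(eX,T)=0$ for all $i>n+1$. For $m\le n+1$, this condition says $\gl\Ga\le n+1$.}

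\pf The last sentence follows from $\id{}_\La T\le m$. Assume maximality, and let $Z$ be an $(n+1)$-st syzygy of such an $X$. By (a) and 1.2(1) we have $\delta_e(Z)>n$. So $Z=F(eZ)$ and $M\perp_{n-1}eZ$ by 1.3. Since $e$ takes projectives into ${}^\perp T$, we also have $\Ext^i_\La(eZ,T)=\Ext^{i+n+1}_\La(eX,T)=0$ for $i>0$. Thus $eZ\in\add M$, and $Z$ is projective.

Conversely, let $N\in{}^\perp T$ and take $T^\bullet$ as in 2.3. Then $FT^\bullet$ is a complex of projectives, and its cohomology is $\Ext^\bullet_\La(M,N)$ because $M\perp T$. For $j\ge1$ put $C^j:=\Cok(FT^{j-1}\to FT^j)$. As $eC^j\in{}^\perp T$, the hypothesis gives $\pd C^j\le n+1$.

If $M\perp_{n-1}N$, then $FN$ is an $(n+1)$-st syzygy of $C^n$. So $FN$ is projective and $N=eFN\in\add M$.

Suppose instead that $N\perp_{n-1}M$. Being a second syzygy of $C^1$, $FN$ has a projective resolution of length at most $n-1$. Multiplying it by $e$ gives exact sequences $0\to K_{j+1}\to M_j\to K_j\to0$ with $M_j\in\add M$, $K_0=N$ and $K_n=0$. Then
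\[\Ext^1_\La(N,K_1)\hookrightarrow\Ext^2_\La(N,K_2)\hookrightarrow\cdots\hookrightarrow\Ext^n_\La(N,K_n)=0,\]
so $N$ is a direct summand of $M_0$.\eop

\hd{3.4 Proof of 0.2} (i) {\it The map is well defined.} Let $(\Ga,e,f)$ correspond by 3.2 to a quasi-Auslander triple. By 2.1, $\Ga$ is an isolated singularity. By $(*)$ it is an $(n+1)$-st syzygy over $R$, hence an order since $n\ge d$. Apply 2.4.2(1) to $\Ga$ using (a) and (c), and to $\Ga^{op}$ using (a$'$) and (b). This gives the two-sided $(m+1,n+1)$-condition.

(ii) {\it It is injective.} By 2.4.2(2), the simple left modules killed by $e$ and the simple right modules killed by $f$ are those of grade greater than $n$. This describes $\add\Ga e$ and $\add\Ga f$ in Morita invariant terms, and 3.2 applies.

(iii) {\it It is surjective.} Let $\Ga$ be an order as in 0.2. Take $e$ and $f$ from 2.4.2(1) for $\Ga$ and $\Ga^{op}$ respectively. If $eX=0$, then $\Ext^i_\Ga(X,\Ga f)$ vanishes for $i\le n$ because $\delta_e(\Ga)>n$, and for $i>n$ because $\id{}_\Ga(\Ga f)\le m\le n$. So $\delta_e(\Ga f)=\infty$, and symmetrically $\delta_f(e\Ga)=\infty$. Thus $(\Ga,e,f)$ is admissible. By 2.4.2(2) and 2.1, $e\Ga e$ is an isolated singularity.

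The assertion on Auslander triples is 3.3. The last assertion holds because $\add M$ determines the Morita class of $\Ga$.\eop

\hd{3.5 Proof of 0.1} Let $R$ be the base field and $m=0$. Then $\add T=\add D\La$ and ${}^\perp T=\md\La$, and the $(1,n+1)$-condition reads $\domdim\Ga\ge n+1$. By 0.2, it suffices to see that this condition passes to $\Ga^{op}$. Take $e$ from 2.4.2(1). Then $e\Ga$ is projective and injective, so $(*)$ gives $\domdim\Ga^{op}\ge n+1$.\eop

\hd{4 Applications to arbitrary type, and an example}

\vskip.5em
In this section $m\ge d$ and $n\ge1$ are arbitrary, and $g:=\max\{n+1,m\}$.

\hd{4.1} We have $\Ext^i_\Ga(X,\Ga f)=\Ext^i_\Ga(X,\Ga)f$, and similarly on the other side. So (b) and (c) say that $(\Ga f,D(e\Ga))$ is an {\it $m$-extension pair} in the sense of [I3;3.4.1], while (a) says that $\Ga e$ is {\it $n$-superprojective} [I3;3.5.1]. The next theorem is therefore [I3;4.4.1], with the finite length condition added in (1).

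\hd{Theorem}{\it Under the bijection 3.2, the following hold.

(1) Quasi-Auslander triples correspond to the admissible triples for which $\Ga$ is an isolated singularity and $\Ga/\Ga e\Ga$ has finite length. The last condition is redundant if $n+1\ge d$.

(2) Auslander triples correspond to the admissible triples for which $\Ga$ is an isolated singularity, $\gl\Ga\le g$, and $\pd{}_\Ga X\le n+1$ for all $X\in\md\Ga$ with $eX=0$.}

\pf (1) follows from 2.1 and 2.4.1.

(2) For an Auslander triple, 3.3 applies to every $X$ with $eX=0$. As $\id{}_\La T\le g$, it also applies to the $(g-n-1)$-st syzygy of any module. This gives both bounds.

Conversely, assume the bounds. To prove maximality it suffices to show $\pd C^j\le n+1$ in the proof of 3.3, for which we follow [I3;4.4.3]. There are exact sequences
\[0\to H^j\to C^j\to FT^{j+1}\to C^{j+1}\to0\qquad(j\ge1)\]
with $eH^j=0$. So the finite number $s:=\sup_j\pd C^j$ satisfies $s\le\max\{n+1,s-1\}$, that is, $s\le n+1$.

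Suppose that $\Ga/\Ga e\Ga$ has infinite length. As in the proof of 2.4.2, it has a quotient $X\neq0$ on which some $x\in\mm$ acts injectively. Then $(\dagger)$ gives $\pd(X/xX)>\pd X\ge\grade X\ge n+1$, a contradiction. Now (1) applies.\eop

\hd{4.2} We can now read off [I3;4.2.4] and [I3;4.2.3]. The case $n=1$ of the latter is Iyama's answer to a question of M. Artin.

\hd{4.2.1 Corollary}{\it An algebra $\Ga$ is an Auslander algebra of type $(d,m,n)$ if and only if it is an isolated singularity with $\gl\Ga\le g$ and has idempotents $e,f$ with the following properties.

(1) $e\Ga$ and $\Ga f$ are CM and have injective dimension at most $m$.

(2) All non-zero modules in $\md(\Ga/\Ga e\Ga)$ and in $\md(\Ga/\Ga f\Ga)^{op}$ have projective dimension and grade $n+1$ over $\Ga$.

(3) $\Ext^{n+1}(-,\Ga)$ is a duality between these two categories.}

\pf Conditions (1)--(3) give (a)--(c), so the `if' part follows from 4.1(2). Conversely, 4.1(2) gives (1), and (2) for left modules. Let $Y\in\md\Ga^{op}$ with $Yf=0$. By (c), each $\ee^jY$ is killed by $e$. Dualizing a finite projective resolution of $Y$ twice gives a spectral sequence with terms $\Ext^i_\Ga(\ee^jY,\Ga)$, whose limit vanishes for $i\neq j$. Only the terms with $i=n+1$ can be non-zero, so it degenerates. By (2) for left modules, $\ee^jY=0$ for $j\ne n+1$. This proves (2) for $Y$. By (b) and (c), $\Ext^{n+1}(-,\Ga)$ maps each of the two categories to the other. Dualizing resolutions of length $n+1$ twice gives (3).\eop

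\hd{4.2.2 Corollary}{\it Let $d>n$. An algebra $\Ga$ is an Auslander algebra of type $(d,d,n)$ if and only if the following hold.

(1) $\Ga$ is an isolated singularity, $\gl\Ga=d$ and $\dep_R\Ga\ge n+1$.

(2) For some idempotent $e$, the module $e\Ga$ is CM, $\Ga/\Ga e\Ga$ has finite length, and $\pd{}_\Ga X\le n+1$ for all $X\in\md(\Ga/\Ga e\Ga)$.}

\pf For an Auslander algebra, $(*)$ gives $\dep_R\Ga\ge n+1$, and $(\dagger)$ applied $d$ times to the CM module $\Ga f$ gives $\gl\Ga\ge d$. The rest is 4.1.

Conversely, assume (1) and (2). Since $\id(e\Ga)_\Ga\le d$, Lemma 2.2 for $\Ga^{op}$ and the idempotent $1$ shows that $D(e\Ga)$ is projective. Choose $f$ with $\add\Ga f=\add D(e\Ga)$. Then 2.2 gives (b) and (c) with $m=d$. The annihilator in $R$ of $\Ga/\Ga e\Ga$ contains a power of $\mm$, hence a $\Ga$-regular sequence of length $n+1$. This gives (a), and 4.1(2) applies.\eop

\hd{4.3 Example} The finite length condition in 4.1(1) cannot be omitted. Let $k$ be a field of characteristic zero, and let $G=\langle{\rm diag}(-1,-1,1)\rangle$ act on $S:=k[[x,y,z]]$. Put $R:=k[[x^2,y^2,z]]$ and $\La:=S^G=k[[x^2,xy,y^2,z]]$. As $\La$ is Gorenstein, $(\La,S,\La)$ is a rigid triple for $d=m=3$ and $n=1$. As $G$ contains no pseudo-reflection, $\Ga:=\End_\La(S)$ is the skew group ring $S*G$ [A2], so $\gl\Ga_\pp=\hgt\pp$ for every $\pp$. By 3.2 we get an admissible triple $(\Ga,e,e)$ in which $\Ga$ is an isolated singularity. However, $e\Ga e=\La$ is singular at $\pp=(x^2,y^2)$, so $(\La,S,\La)$ is not a quasi-Auslander triple.

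\vskip.6em{\footnotesize
\begin{center}{\bf References}\end{center}

[A1] M. Auslander: Representation dimension of Artin algebras. Lecture notes, Queen Mary College, London, 1971.

[A2] M. Auslander: Rational singularities and almost split sequences. Trans. Amer. Math. Soc. 293 (1986), 511--531.

[AB] M. Auslander, M. Bridger: Stable module theory. Mem. Amer. Math. Soc. 94 (1969).

[APT] M. Auslander, M. I. Platzeck, G. Todorov: Homological theory of idempotent ideals. Trans. Amer. Math. Soc. 332 (1992), 667--692.

[AR] M. Auslander, I. Reiten: Applications of contravariantly finite subcategories. Adv. Math. 86 (1991), 111--152.

[B] R.-O. Buchweitz: Morita contexts, idempotents, and Hochschild cohomology, with applications to invariant rings. arXiv:math/0301347.

[EN] R. Ebrahimi, A. Nasr-Isfahani: Higher Auslander correspondence for exact categories. arXiv:2108.13645.

[E] H. Enomoto: Classifications of exact structures and Cohen-Macaulay-finite algebras. arXiv:1705.02163.

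[GN] S. Goto, K. Nishida: Minimal injective resolutions of Cohen-Macaulay isolated singularities. Arch. Math. (Basel) 73 (1999), 249--255.

[H] N. Hanihara: Reflexive modules and Auslander-type conditions. arXiv:2412.19625.

[I1] O. Iyama: $\tau$-categories III: Auslander orders and Auslander-Reiten quivers. Algebr. Represent. Theory 8 (2005), 601--619.

[I2] O. Iyama: Higher-dimensional Auslander-Reiten theory on maximal orthogonal subcategories. Adv. Math. 210 (2007), 22--50.

[I3] O. Iyama: Auslander correspondence. Adv. Math. 210 (2007), 51--82. Statements and numbering are cited from arXiv:math/0411631.

[I4] O. Iyama: Auslander-Reiten theory revisited. arXiv:0803.2841.

[Mc] J. McMahon: Iyama's higher Auslander correspondence via the homological theory of idempotent ideals. arXiv:2012.07459.

[Mi] J. Miyachi: Injective resolutions of Noetherian rings and cogenerators. Proc. Amer. Math. Soc. 128 (2000), 2233--2242.

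[Mu] B. J. M\"uller: The classification of algebras by dominant dimension. Canad. J. Math. 20 (1968), 398--409.
\par}
\end{document}
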